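# A short proof of the concise clique cover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullah and Pothen proved that a graph with $n$ vertices, $m$ edges, $\mu-1$ non-edges and degeneracy $d$ has an edge clique cover of total size $O(\min\{m,n\sqrt\mu\})$ in which no two cliques can be merged. They compute such a cover in $\widetilde O(d^2\min\{m,\mu\})$ time and $O(m)$ space. We give a short elementary proof. A small cover is obtained by colouring the vertices and taking one clique for each pair of colours. Merging cliques by brute force then turns out to be fast enough. The algorithm is deterministic, and its running time has no logarithmic factors.

## 1. Introduction

As in [8], graphs are simple and have no isolated vertices. Let $G=(V,E)$ have $n$ vertices and $m$ edges, and put
$$\mu=\binom n2-m+1 .$$
The *degeneracy* $d$ is the largest minimum degree of a subgraph of $G$. A *non-neighbour* of $u$ is a vertex $w\ne u$ that is not adjacent to $u$.

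A *cover* is a family $\mathcal C$ of cliques such that every edge lies in at least one of them. Its *total size* is $\sigma(\mathcal C)=\sum_{C\in\mathcal C}|C|$. A cover is *composition-minimal* if the union of two of its members is never a clique. It is *concise* if it is composition-minimal and has total size $O(m)$.

Time and space are measured on a word RAM, with $G$ given by adjacency lists.

**Theorem.** *There is a deterministic algorithm that computes a composition-minimal cover $\mathcal C$ of $G$ with*
$$\sigma(\mathcal C)\le\min\{2m,\;7n\sqrt\mu\}$$
*in $O(d^2\min\{m,\mu\})$ time and $O(m)$ space.*

This is the main theorem of Ullah and Pothen on concise covers [8, Theorem 1.2], with explicit constants and with $O$ in place of $\widetilde O$.

### Previous results

Lovász [6] showed that $O(\mu)$ cliques suffice to cover $G$, which gives total size $O(n\mu)$. Davoodi, Javadi and Omoomi [4], adapting a random construction of Alon [1], bounded the minimum total size in terms of $n$ and the maximum degree of the complement. Ullah [9, 10] showed that inserting uncovered edges greedily into existing cliques gives a concise cover.

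The only previous proof of the full theorem that I know is the original one [8, Sections 3.2–3.3 and Appendix A.3]. It has two stages.

1. It builds a small cover. A degeneracy colouring of the complement partitions $V$ into cliques, which are split into parts of bounded size. For each pair of parts, the vertices of one are then grouped by their neighbourhoods in the other.
2. It merges cliques. To do so quickly it maintains "admissibility sets" and their duals. These can be too large, so they are built and discarded in phases, each with an open and a closed mode. The time analysis uses pivot edges, edge-disjoint spanning trees of the cliques, a generalised Chiba–Nishizeki inequality [2], and a bound on the number of phases.

### What is new

We keep the plan of finding a small cover and then merging, but replace both arguments.

* **The small cover** comes from one count of triples (Lemma 1). It needs no partition into cliques, no balancing and no grouping by neighbourhoods.
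* **Merging** is done by testing all pairs of vertices of the two cliques (Lemma 2). Charging this work to the vertices of the *output* gives the required time bound directly. Admissibility sets, duals, phases, spanning trees and the Chiba–Nishizeki inequality are all unnecessary.

It also helps to separate two cases. If $m\le\mu$, the edges themselves already form a small enough cover. If $m>\mu$, then $d=\Theta(n)$, and we can afford time quadratic in the total size of the cover.

Several ingredients are known. Turning a vertex set into a clique by deleting the ends of its non-edges, and covering leftover edges singly, is the method of [1, 4]. We apply it to pairs of colour classes instead of independent random samples. The greedy merging rule is that of [8, 9], except that we finish one clique before starting the next, as in many heuristics such as [3]. Looking for cliques among the later neighbours of a vertex in a degeneracy ordering is standard [5, 10].

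The only result we use without proof is the following textbook fact [7]. By repeatedly removing a vertex of minimum degree, one can order $V$ in $O(n+m)$ time and space so that every vertex has at most $d$ later neighbours. In particular, $m\le dn$.

## 2. A small cover

**Lemma 1.** *A cover of total size at most $7n\sqrt\mu$ can be computed in $O(n^2+n\mu)$ time and $O(n^2)$ space.*

*Proof.* Let $r=\lceil2\sqrt\mu\,\rceil\le3\sqrt\mu$, and let $c:V\to\{1,\dots,r\}$ be a colouring, not necessarily proper, to be chosen below. For each unordered pair of colours $i,j$, possibly equal, define
$$Q_{ij}=\{u\in V:\ c(u)\in\{i,j\}\text{ and $u$ has no non-neighbour of colour $i$ or $j$}\}.$$
Each $Q_{ij}$ is a clique, and each vertex lies in at most $r$ of them. Call an edge $uv$ *missed* if it is not contained in $Q_{c(u)c(v)}$. The sets $Q_{ij}$ with at least two vertices, together with the missed edges, form a cover of total size at most
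$$nr+2\cdot\#\{\text{missed edges}\}.\tag{1}$$

If $uv$ is missed, then one of its ends, say $u$, has a non-neighbour $w$ with $c(w)=c(u)$ or $c(w)=c(v)$. So consider all ordered triples $(w,u,v)$ in which $wu$ is a non-edge and $uv$ is an edge. There are at most $2\mu n$ of them. Form a loopless multigraph $H$ on $V$ by adding two new edges, $wu$ and $wv$, for each triple. Different missed edges give different triples, so
$$\#\{\text{missed edges}\}\le\#\{\text{monochromatic edges of }H\}.$$

A random colouring makes a $1/r$ fraction of the edges of $H$ monochromatic in expectation, and the usual greedy colouring does at least as well. Colour the vertices one at a time, giving each the colour that creates the fewest monochromatic edges of $H$. At most a $1/r$ fraction of its edges to previously coloured vertices become monochromatic. Hence at most $4\mu n/r\le2n\sqrt\mu$ edges are missed, and (1) is at most $3n\sqrt\mu+4n\sqrt\mu$.

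For the running time, note that $r=O(n)$. Store $G$ and the edge multiplicities of $H$ in $n\times n$ matrices, which take $O(n^2+n\mu)$ time to fill. The colouring takes $O(n)$ time per vertex. In $O(n^2)$ time, record for each vertex which colours occur among its non-neighbours. Membership in $Q_{ij}$ can now be tested in constant time, so the cover can be listed in $O(n^2)$ time and space. ∎

## 3. Merging by brute force

Let $\mathcal B$ be a cover, given as a list of nonempty cliques.

> **Merge.** While the list is nonempty, perform the following *round*.
>
> 1. Delete the first clique $A$ from the list and set $C:=A$.
> 2. Examine each clique $B$ still on the list once, in any order. If $C\cup B$ is a clique, delete $B$ and set $C:=C\cup B$.
> 3. Output $C$.

In step 2 we may skip any $B$ for which $A\cup B$ is not a clique, since it would be rejected anyway.

**Lemma 2.** *The output $\mathcal C$ is a composition-minimal cover, and $\sigma(\mathcal C)\le\sigma(\mathcal B)$. If adjacency can be tested in constant time and the cliques examined in each round have total size at most $W$, then all the examinations together take $O(W\sigma(\mathcal B))$ time.*

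*Proof.* Each output clique is a union of members of $\mathcal B$, and each member is used exactly once. So $\mathcal C$ is a cover and $\sigma(\mathcal C)\le\sigma(\mathcal B)$.

Suppose $C$ is output before $C'$. The clique $A'\subseteq C'$ that starts the round of $C'$ survived the round of $C$. Hence its union with some subset of $C$ is not a clique, and so $C\cup C'$ is not a clique.

To examine $B$, check for all $x\in B$ and $y\in C$ that $x$ and $y$ are equal or adjacent. The same loop finds $B\setminus C$, so the test and the union take $O(|B||C|)$ time. Since $C$ only grows, the examinations in a round with output $C$ take $O(W|C|)$ time. Summing over the output cliques gives $O(W\sigma(\mathcal C))\subseteq O(W\sigma(\mathcal B))$. ∎

## 4. Proof of the theorem

**Case 1: $m>\mu$.** Here $2m>m+\mu>\binom n2$, so $n^2=O(m)$. Since $m\le dn$, also $n=O(d)$.

Let $\mathcal B$ be either the cover from Lemma 1 or the list of all edges, whichever has smaller total size. Then $\sigma(\mathcal B)\le\min\{2m,7n\sqrt\mu\}$. Run Merge using the adjacency matrix of $G$, skipping nothing. By Lemma 2 with $W=\sigma(\mathcal B)$, the output is as required and the total time is
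$$O\big(n^2+n\mu+\sigma(\mathcal B)^2\big)=O(n^2\mu)=O(d^2\mu).$$
The space used is $O(n^2)=O(m)$.

**Case 2: $m\le\mu$.** Let $\mathcal B$ be the list of all edges. Its total size is $2m\le2\sqrt{m\mu}\le2n\sqrt\mu$, so by Lemma 2 the output of Merge is as required. It remains to bound the time and space.

Order $V$ so that every vertex has at most $d$ later neighbours. Let $E_u$ be the set of at most $d$ edges whose earlier end is $u$. Store $\mathcal B$ in an array, with the blocks $E_u$ following the vertex order. Edges are deleted by marking them, and a pointer that only moves forward locates the first undeleted edge.

Suppose a round starts with an edge $A\in E_v$. Let $S$ consist of $v$ and its later neighbours, so $|S|\le d+1$. No undeleted edge has an end before $v$. Therefore every undeleted edge $B$ for which $A\cup B$ is a clique lies inside $S$, and we need only examine edges inside $S$.

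Number the vertices of $S$, using an array indexed by $V$ whose entries for $S$ are reset after the round. Then scan the blocks $E_u$ for $u\in S$, including their deleted edges. In $O(d^2)$ time this yields both the adjacency matrix of $G[S]$ and the undeleted edges inside $S$. These edges have total size at most $W=d(d+1)$.

There are at most $m$ rounds, so the scans take $O(d^2m)$ time. By Lemma 2, so do the examinations. The space used is $O(n+m+d^2)$. This is $O(m)$, because $n\le2m$ and a subgraph of minimum degree $d$ has at least $\binom{d+1}{2}$ edges. ∎
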